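\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\stv}{\stackrel{v}{\rightarrow}}
\newcommand{\CC}{\mathcal{C}}

\title{An elementary solution of the general inverse problem\\ for regular variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Damek, Mikosch, Rosi\'nski and Samorodnitsky showed that regular variation of a multiplicative convolution on $\R^d$ passes to one factor when the other factor is light and its Mellin transforms have no zeros. We give a short proof of this theorem in full generality. The multivariate Tauberian theorem used in the original argument is replaced by an explicit inversion formula, which follows from Fubini's theorem. The formula also shows that the condition on the Mellin transforms needs to be checked only along lines.
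\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the recovery of heavy tails from their image under a linear operation. Roughly speaking, a regularly varying input produces a regularly varying output, and an \emph{inverse problem} asks when one may argue in the opposite direction. For multiplicative convolutions on $(0,\infty)$ the answer is due to \citet{JMRS}. It was extended to $\R^d$, with arbitrary signs, by \citet{DMRS}. Our purpose is to prove their theorem in a simpler way.

We first fix the terminology. Let $\eta$ be a Borel measure on $\R^d$ with $\eta(\|x\|>r)<\infty$ for every $r>0$. We call $\eta$ \emph{regularly varying} if
\[
\frac{\eta(s\,\cdot)}{\eta(\|x\|>s)}\stv\mu\,,\qquad s\to\infty\,,
\]
vaguely on $[-\infty,\infty]^d\setminus\{0\}$, where $\mu$ is a non-null Radon measure carried by $\R^d_0=\R^d\setminus\{0\}$. Then $\mu(t\,\cdot)=t^{-\alpha}\mu$, $t>0$, for some $\alpha>0$, the function $\eta(\|x\|>s)$ varies regularly with index $-\alpha$, and we write $\eta\in\RV(\alpha,\mu)$. A random vector is regularly varying if its law is. A change of norm affects only constant factors in the limits, so we use the maximum norm. Vague convergence to a limit carried by $\R^d_0$ is equivalent to convergence of the integrals of all functions in
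\[
\CC=\{f:\R^d\to\R \text{ bounded, continuous and zero near the origin}\}\,.
\]

Vectors are multiplied coordinatewise, $ay=(a_1y_1,\ldots,a_dy_d)$. The \emph{multiplicative convolution} $\nu\circledast\rho$ of two $\sigma$-finite measures is the image of $\nu\otimes\rho$ under $(y,a)\mapsto ay$. Two examples from the papers cited above show how it arises. In both, $\nu$ is the law of a random vector $Z$, and one asks whether $Z$ is regularly varying when $X$ is.

\begin{example}[Weighted sums]\label{ex:sums}
Let $X=\sum_{l\ge1}\psi_lZ_l$ converge a.s., where the $Z_l$ are iid copies of $Z$ and the $\psi_l\in\R^d$ are deterministic. Let $\rho$ be the sum of the unit masses at the non-zero $\psi_l$. If $X$ is regularly varying, then its tails are asymptotically those of $\nu\circledast\rho$.
\end{example}

\begin{example}[Products]\label{ex:products}
Let $X=AZ$, where the random vector $A$ is independent of $Z$ and has law $\rho$. The law of $X$ is $\nu\circledast\rho$.
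\end{example}

We keep the plan of \citet{JMRS} and \citet{DMRS}: every limit point $\lambda$ of the rescaled measure $\nu$ solves $\lambda\circledast\rho=\mu$, and this equation has only one solution. The second statement, called the \emph{cancellation property}, is the heart of the matter. In \citet{DMRS}, whose proof is the only one we know for $d>1$, the equation is turned into a system of $2^d$ convolution equations for bounded functions on $\R^d$. The system is diagonalized, and each equation is settled by the distributional form of Wiener's Tauberian theorem in $\R^d$ \citep[Theorem~9.3]{Rudin}.

When the transform of a kernel is smooth, Wiener's theorem can be avoided by dividing a test function by that transform. This device is old; see \citet{Kac}. It was used for $d=1$ by \citet{JMRS}, and it underlies deconvolution kernels such as those of \citet{BG}. It does not carry over directly to $d>1$, since the hypotheses make the relevant transform smooth in only one of its $d$ variables. Our observation is that one variable is enough. The tail measure is finite on each slab $\{r<|x_j|\le er\}$, so the other coordinates, and all the signs, can be tested against ordinary characters. This leads to the inversion formula \eqref{e:inversion}, and no Tauberian theorem, distribution or system of equations is needed. The passage to the limit also becomes shorter: after one truncation of $\nu$, it is a single application of dominated convergence.

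Section~\ref{sec:main} contains the theorem and its complete proof. The remaining sections are supplements. In Section~\ref{sec:weaker} we weaken the main hypothesis, and in Section~\ref{sec:appl} we return to Examples~\ref{ex:sums} and~\ref{ex:products}.

\section{The inverse problem for multiplicative convolutions}\label{sec:main}

Fix $0<\delta<\alpha$ and put $w(t)=t^{\alpha-\delta}\vee t^{\alpha+\delta}$. The letter $C$ denotes finite constants that may change from line to line. The following is the main theorem of \citet{DMRS}, the last theorem of their Section~2.

\begin{theorem}\label{t:main}
Let $\nu$ and $\rho$ be $\sigma$-finite measures on $\R^d$ with $\nu\circledast\rho\in\RV(\alpha,\mu)$, and write $V(s)=(\nu\circledast\rho)(\|x\|>s)$. Suppose that, for $j=1,\ldots,d$,
\begin{gather}
\rho(a_j=0)=0\,,\qquad \int w(\|a\|)\,\rho(da)<\infty\,,\label{e:rho}\\
\lim_{b\downarrow0}\limsup_{s\to\infty}\frac1{V(s)}\int_{0<|y_j|\le b}\rho\bigl(|a_j|>s/|y_j|\bigr)\,\nu(dy)=0\,,\label{e:small}\\
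\int|a_j|^\alpha\prod_{k=1}^d|a_k|^{i\theta_k}(\sign a_k)^{m_k}\,\rho(da)\ne0
\quad\text{for all }\theta_k\in\R,\ m_k\in\{0,1\}\,.\label{e:nonzero}
\end{gather}
Then $\nu$ is regularly varying with index $\alpha$, and $\mu_s=\nu(s\,\cdot)/V(s)$ converges vaguely, as $s\to\infty$, to a measure $\mu_*$ on $\R^d_0$ with $\mu_*\circledast\rho=\mu$.
\end{theorem}

Besides Fubini's theorem and dominated convergence, we use three textbook facts.
\begin{itemize}
\item The Potter bounds: for each $c>0$ there is $C$ with $V(u)/V(v)\le Cw(v/u)$ for $u,v\ge c$ \citep[Theorem~1.5.6]{BGT}.
\item A sequence of measures that is bounded on each set $\{\|x\|>r\}$, $r>0$, has a vaguely convergent subsequence \citep[Proposition~3.16]{Resnick}.
\item A finite complex measure on $\R^n\times\{-1,1\}^n$ is determined by its Fourier transform.
\end{itemize}
We begin with the limit points.

\begin{lemma}\label{l:limit}
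In the setting of Theorem~\ref{t:main}, assume \eqref{e:rho} and \eqref{e:small}. Then every sequence $s_n\to\infty$ has a subsequence along which $\mu_s$ converges vaguely to a Radon measure $\lambda$, carried by $\R_0^d$, with $\lambda\circledast\rho=\mu$.
\end{lemma}

\begin{proof}
Choose $c\in(0,1)$ with $p=\rho(\min_j|a_j|\ge c)>0$. Then
\begin{equation}\label{e:compare}
p\,\nu(\|y\|>r)\le V(cr)<\infty\,,\qquad r>0\,.
\end{equation}
We first discard the unit ball. For $0<b<1$ and each $j$,
\[
(\nu\otimes\rho)\bigl(\|y\|\le1,\ |a_jy_j|>s\bigr)
\le\int_{0<|y_j|\le b}\rho\bigl(|a_j|>s/|y_j|\bigr)\,\nu(dy)+\nu(\|y\|>b)\,\rho(\|a\|>s)\,.
\]
By Markov's inequality the last term is $O(s^{-\alpha-\delta})=o(V(s))$. The left-hand side does not depend on $b$, so it is $o(V(s))$ by \eqref{e:small}. Let $\nu_1$ be the restriction of $\nu$ to $\{\|y\|>1\}$ and $\lambda_s=\nu_1(s\,\cdot)/V(s)$. Since $\mu_s\circledast\rho\stv\mu$, it follows that $\lambda_s\circledast\rho\stv\mu$ as well.

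By \eqref{e:compare} and the Potter bounds, for all $s\ge1$ and all $t>0$,
\begin{equation}\label{e:dominate}
\lambda_s(\|y\|>1/t)\le\frac{V\bigl(cs/(t\wedge s)\bigr)}{p\,V(s)}\le Cw(t\wedge s)\le Cw(t)\,.
\end{equation}
Hence $\lambda_s\stv\lambda$ along a subsequence of $(s_n)$, and $\lambda$ has no mass at infinity because $w(0+)=0$. The measures $\mu_s$ have the same limit, since $\mu_s=\lambda_s$ on $\{\|y\|>1/s\}$.

Let $f\in\CC$ vanish on $\{\|x\|\le\varepsilon\}$. For each $a$ the function $y\mapsto f(ay)$ belongs to $\CC$, and by \eqref{e:dominate} its $\lambda_s$-integral is at most $Cw(\|a\|/\varepsilon)$ in modulus. This bound is $\rho$-integrable. Along the subsequence, dominated convergence gives
\[
\int f\,d\mu=\lim\iint f(ay)\,\lambda_s(dy)\,\rho(da)=\iint f(ay)\,\lambda(dy)\,\rho(da)\,.\qedhere
\]
\end{proof}

The second lemma is the cancellation property.

\begin{lemma}\label{l:cancel}
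Let $\rho$ satisfy \eqref{e:rho} and \eqref{e:nonzero}, and let $\mu$ be a measure with $\mu(|x_j|>r)\le Cr^{-\alpha}$ for all $j$ and $r>0$. Then at most one $\sigma$-finite measure $\lambda$ on $\R^d_0$ solves $\lambda\circledast\rho=\mu$.
\end{lemma}

\begin{proof}
Fix a non-empty set $I\subseteq\{1,\ldots,d\}$ and an index $j\in I$. It suffices to recover $\lambda$ on
\[
G=\{y:\ y_k\ne0\text{ if and only if }k\in I\}\,.
\]
For $\rho$-almost every $a$, multiplication by $a$ preserves $G$ and its complement. Taking logarithms and signs identifies the multiplicative group $G$ with $\R^I\times\{-1,1\}^I$, and its characters are
\[
\chi(y)=\prod_{k\in I}|y_k|^{i\theta_k}(\sign y_k)^{m_k}\,.
\]
The same formula defines $\chi(a)$ for $\rho$-almost every $a$. Given $\chi$, consider the function of one variable
\[
M(\theta)=\int|a_j|^{\alpha+i\theta}\chi(a)\,\rho(da)\,,\qquad\theta\in\R\,.
\]
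It has no zeros by \eqref{e:nonzero}. It is smooth by \eqref{e:rho}, since $|a_j|^\alpha\bigl|\log|a_j|\bigr|^n\le C_nw(\|a\|)$ for every $n$. Thus $\varphi/M\in C_c^\infty(\R)$ whenever $\varphi\in C_c^\infty(\R)$.

For $\varphi\in C_c^\infty(\R)$ write $\widehat\varphi(t)=\int e^{i\theta t}\varphi(\theta)\,d\theta$. Let $f_\varphi=0$ off $G$, and
\[
f_\varphi(y)=\chi(y)\int|y_j|^{\alpha+i\theta}\varphi(\theta)\,d\theta
=\chi(y)\,|y_j|^\alpha\,\widehat\varphi(\log|y_j|)\,,\qquad y\in G\,.
\]
As $\widehat\varphi(t)=O(t^{-2})$, summation over the slabs $\{e^n<|x_j|\le e^{n+1}\}$ gives
\begin{equation}\label{e:slabs}
\int|f_\varphi|\,d\mu\le C\sum_{n\in\mathbb Z}\ \sup_{[n,n+1]}|\widehat\varphi\,|<\infty\,.
\end{equation}
Since $\chi(ay)=\chi(a)\chi(y)$, integrating $f_\varphi(ay)$ against $\rho(da)$ multiplies $\varphi$ by $M$. Therefore $\int f_{\varphi/M}(ay)\,\rho(da)=f_\varphi(y)$ for all $y$. We integrate this identity against $\lambda$. By Fubini's theorem, which is justified by \eqref{e:slabs} for $\varphi/M$, the function $f_\varphi$ is $\lambda$-integrable and
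\begin{equation}\label{e:inversion}
\int_G\chi(y)\,|y_j|^\alpha\,\widehat\varphi(\log|y_j|)\,\lambda(dy)=\int f_{\varphi/M}\,d\mu\,.
\end{equation}

As a function of $\chi$, the left-hand side is the Fourier transform of the finite complex measure $|y_j|^\alpha\widehat\varphi(\log|y_j|)\,\lambda(dy)$ on $G$. The right-hand side does not involve $\lambda$. So, for each $\varphi$, this measure is the same for all solutions $\lambda$. If $\varphi$ is a smooth even probability density supported in $[-1/n,1/n]$, then $\widehat\varphi>0$ on $[-n,n]$. Hence all solutions agree on $G\cap\{e^{-n}\le|y_j|\le e^n\}$ for every $n$, and thus on $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The measure $\mu$ is homogeneous, so it has the tail bound required in Lemma~\ref{l:cancel}. By the two lemmas, $\mu_s\stv\mu_*$, where $\mu_*$ is the unique solution of $\mu_*\circledast\rho=\mu$. It is non-null because $\mu$ is. For $t>0$ the measure $t^\alpha\mu_*(t\,\cdot)$ is also a solution, and so equals $\mu_*$. Consequently $\mu_*(\|y\|=1)=0$ and $\kappa=\mu_*(\|y\|>1)\in(0,\infty)$. It follows that $\nu(\|y\|>s)/V(s)\to\kappa$, and $\nu\in\RV(\alpha,\mu_*/\kappa)$.
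\end{proof}

\begin{remark}
\citet{DMRS} state their cancellation theorem more broadly than Theorem~\ref{t:main} requires. Their system amounts to the equation $\lambda_1\circledast\rho=\lambda_2\circledast\rho$ on $\{-1,1\}^d\times[0,\infty)^d$. The index $j$ runs over a set $K$ that meets every $I$ carrying mass, the exponent $\alpha_j$ may depend on $j$, and the size assumptions are only $\int a_j^{\alpha_j}\,d\rho<\infty$ and $(\lambda_1+\lambda_2)(y_j>r)\le Cr^{-\alpha_j}$.

These assumptions give the same tail bound for $\mu=\lambda_1\circledast\rho$. The proof of Lemma~\ref{l:cancel} then applies, with $j\in I\cap K$ and all $d$ signs included in $\chi$, except that $M$ may fail to be smooth. For this version we use Wiener's lemma on the line \citep{Wiener}: if the Fourier transform $M$ of a finite complex measure has no zeros on a compact interval, then $1/M=\widehat u$ there for some $u\in L^1(\R)$. It gives $\widehat{\varphi/M}(t)=\int\widehat\varphi(t+v)u(v)\,dv$. Hence \eqref{e:slabs} holds for $\varphi/M$, which was the only purpose of smoothness.
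\end{remark}

\section{A weaker cancellation condition}\label{sec:weaker}

In \eqref{e:inversion} we computed the transform of a finite measure at every character. This transform has an analytic extension, so less information is sufficient. As a result, one may take $\theta_k=0$ for $k\ne j$ in \eqref{e:nonzero}. We have not seen this in the literature.

\begin{theorem}\label{t:weaker}
Theorem~\ref{t:main} remains true if \eqref{e:nonzero} is replaced by
\begin{equation}\label{e:lines}
\int|a_j|^{\alpha+i\theta}\prod_{k=1}^d(\sign a_k)^{m_k}\,\rho(da)\ne0
\quad\text{for all } j,\ \theta\in\R,\ m_k\in\{0,1\}\,.
\end{equation}
\end{theorem}

Two comments on the new condition precede the proof.

\begin{example}
Condition \eqref{e:lines} is strictly weaker than \eqref{e:nonzero}. Let $d=2$, $\alpha=1$, $q=2/3$, and let $\rho$ consist of unit masses at $(1,1)$, $(q,q^2)$ and $(q^2,q)$. The integrals in \eqref{e:lines} equal $1+\zeta+\zeta^2$ with $|\zeta|=q<1$, and do not vanish. For $j=1$ the integral in \eqref{e:nonzero} is
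\[
1+q^{1+i(\theta_1+2\theta_2)}+q^{2+i(2\theta_1+\theta_2)}\,.
\]
It has zeros, because the two phases are arbitrary and $1,q,q^2$ are the sides of a triangle.
\end{example}

\begin{remark}
If $\rho\ne0$ is carried by $(0,\infty)^d$ and satisfies \eqref{e:rho}, then \eqref{e:lines} involves only the marginals of $\rho$, and it is also necessary. Suppose that it fails for $j$ and $\theta$; then $\theta\ne0$. Following \citet{JMRS}, give $\nu$ the density $(1+\cos(\theta\log t))\,t^{-\alpha-1}$ on the $j$th positive half-axis. Then $\nu\circledast\rho$ has density $t^{-\alpha-1}\int a_j^\alpha\,d\rho$ on that half-axis, and \eqref{e:small} holds by Markov's inequality. But $r^\alpha\nu(\|y\|>r)$ is a non-constant periodic function of $\log r$, so $\nu$ is not regularly varying.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:weaker}]
Only the uniqueness of the solution of $\lambda\circledast\rho=\mu$ has to be proved again. As in \eqref{e:compare}, every solution satisfies $\lambda(\|y\|>r)\le Cr^{-\alpha}$. Hence
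\begin{equation}\label{e:half}
\int_{\|y\|>r}\|y\|^{\alpha/2}\,(\lambda+\mu)(dy)\le Cr^{-\alpha/2}\,,\qquad r>0\,.
\end{equation}
Fix $I$, $j$, $(m_k)$ and $\varphi$ as in the proof of Lemma~\ref{l:cancel}. Let $D$ be the convex set of those $z\in\mathbb C^I$ whose coordinates have non-negative real parts with sum at most $\alpha/2$. For $z\in D$, define $M_z$ and $f_{z,\varphi}$ as before, with $\chi$ replaced by the multiplicative function
\[
\chi_z(y)=\prod_{k\in I}|y_k/y_j|^{z_k}(\sign y_k)^{m_k}\,.
\]
Note that $|y_j|^\alpha|\chi_z(y)|\le|y_j|^{\alpha/2}\|y\|^{\alpha/2}$. This bound and \eqref{e:rho} show that $M_z(\theta)$ is jointly continuous, and smooth in $\theta$. Combined with \eqref{e:half}, it shows that the estimate \eqref{e:slabs} holds for $\sup_{z\in D}|f_{z,\varphi}|$, with $\lambda+\mu$ in place of $\mu$. Thus $F(z)=\int f_{z,\varphi}\,d\lambda$ is continuous on $D$ and holomorphic in its interior.

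By \eqref{e:lines}, $M_0$ has no zeros. So $M_z$ has none on the support of $\varphi$ when $z\in D$ is close to $0$. For such $z$ the derivation of \eqref{e:inversion} gives $F(z)=\int f_{z,\varphi/M_z}\,d\mu$. By the identity theorem and continuity, all solutions $\lambda$ have the same function $F$ on the whole of $D$. For $z=(i\theta_k)_{k\in I}$ we have $f_{z,\varphi}=f_{\varphi(\cdot+\tau)}$, where $\tau=\sum_{k\in I}\theta_k$. Since $\varphi$ is arbitrary, the left-hand side of \eqref{e:inversion} is again independent of the solution, and we finish as in Lemma~\ref{l:cancel}.
\end{proof}

\section{The inverse problem for weighted sums and products}\label{sec:appl}

We now deduce the theorems of \citet[Sections~3 and~4]{DMRS} on sums and products, with \eqref{e:lines} in place of \eqref{e:nonzero}.

\begin{corollary}\label{c:appl}
In Example~\ref{ex:sums}, assume that $\sum_l\|\psi_l\|^{\alpha-\delta}<\infty$ and that no non-zero $\psi_l$ has a zero coordinate. In Example~\ref{ex:products}, assume that $E\|A\|^{\alpha+\delta}<\infty$ and that $P(A_j=0)=0$ for all $j$. In either case, if $X$ is regularly varying with index $\alpha$ and $\rho$ satisfies \eqref{e:lines}, then $Z\in\RV(\alpha,\mu_Z)$ for some $\mu_Z$, and
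\[
\frac{P(s^{-1}X\in\cdot)}{P(\|Z\|>s)}\stv\mu_Z\circledast\rho\,,\qquad s\to\infty\,.
\]
\end{corollary}

For sums we need the principle of a single large jump. \citet{DMRS} prove it for weighted iid summands. The proof below uses the first passage arguments familiar from the inequalities of Ottaviani and Hoffmann-J{\o}rgensen.

\begin{lemma}\label{l:jump}
Let $X=\sum_l\xi_l$ be an a.s.\ convergent series of independent random vectors. If $X\in\RV(\alpha,\mu)$, then $\sum_lP(s^{-1}\xi_l\in\cdot)/P(\|X\|>s)\stv\mu$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Let $S_n$ be the partial sums, $S^*=\sup_n\|S_n\|$, $U(t)=P(\|X\|>t)$ and $Q(t)=P(3S^*>t)$. The vectors $\xi_l$, $X-\xi_l$ and $X-S_l$ have norm at most $3S^*$. Given $t>0$, let $T$ be the first $n$ with $\|S_n\|>t$, and let $N$ be the number of $l$ with $\|\xi_l\|>t$. The Borel--Cantelli lemma gives $EN<\infty$.

Choose $L$ with $Q(L)\le1/2$. Then
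\[
U(t-L)\ge\sum_nP(T=n)\,P(\|X-S_n\|\le L)\ge\tfrac12P(S^*>t)\,,
\]
so $Q(t)=O(U(t))$ as $t\to\infty$. Also $EN=O(U(t))$, because $1-e^{-EN}\le P(N\ge1)\le Q(t)$. By independence,
\begin{gather*}
E[N(N-1)]\le(EN)^2\,,\qquad
\sum_lP(\|\xi_l\|>t,\ \|X-\xi_l\|>t)\le Q(t)\,EN\,,\\
P(N=0,\ \|X\|>3t)\le\sum_nP(T=n,\ \|X-S_n\|>t)\le Q(t)^2\,,
\end{gather*}
and all three bounds are $o(U(t))$.

It suffices to test the convergence on $1$-Lipschitz functions $f\in\CC$. Suppose that $f=0$ on $\{\|x\|\le r\}$, take $t=\varepsilon s$ with $0<\varepsilon<r/3$, and put $\Delta=f(X/s)-\sum_lf(\xi_l/s)$. Since $|\Delta|\le C(1+N)$, the three bounds leave only two cases that can contribute more than $o(U(s))$ to $E|\Delta|$. In the first, $N=0$ and $\|X\|\le3t$, so that $\Delta=0$. In the second, $N=1$ and $X$ is within distance $t$ of the large summand, so that $|\Delta|\le\varepsilon\mathbf 1_{\{\|X\|>rs/2\}}$. Thus $\limsup_{s\to\infty} E|\Delta|/U(s)\le\varepsilon(r/2)^{-\alpha}$, and we let $\varepsilon\downarrow0$.
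\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:appl}]
Let $X\in\RV(\alpha,\mu)$. Then $\nu\circledast\rho\in\RV(\alpha,\mu)$ and $V(s)\sim P(\|X\|>s)$. This is immediate for products and follows from Lemma~\ref{l:jump} for sums. Condition \eqref{e:rho} follows from the assumptions. Since $\nu$ is a probability measure, the integral in \eqref{e:small} is at most $\rho(\|a\|>s)=o(V(s))$ for $b\le1$. Theorem~\ref{t:weaker} now gives $Z\in\RV(\alpha,\mu_Z)$ with $\mu_Z=\mu_*/\kappa$ and $P(\|Z\|>s)\sim\kappa V(s)$. The limit in the corollary is therefore $\mu/\kappa=\mu_Z\circledast\rho$.
\end{proof}

\end{document}
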